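\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}
\begin{document}
\title{QCD Phase Transition Bubble Nucleation with Reheating by Sound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
From the surface tension, the latent heat and the sound emitted by growing
bubbles we derive upper and lower bounds on the nucleation site separation.
They differ by at most a factor $2^{1/3}$ for any strength of reheating.
We also find the exact limits for weak and strong reheating, and the
critical radius at the time of nucleation.

PACS Indices: 12.38.Mh, 98.80.Cq, 64.60.Q-
\vspace{3mm}

Keywords: Early Universe; Quark-Hadron Transition; Nucleation; Reheating
\end{abstract}
\maketitle

\section{Introduction}

The distance $d_n$ between the sites at which bubbles nucleate in a
first-order QCD phase transition (QCDPT) has been estimated many times in
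the past forty years\cite{h83,kk86,fma88,eikr,ikkl,cm96,is01}. It sets the
scale of the baryon inhomogeneities, magnetic fields and gravitational waves
that such a transition would leave behind. Kisslinger, Walawalkar and
Johnson\cite{kwj} used an instanton-like bubble wall to obtain a critical
radius $R_c=11$ fm. Inserting their latent heat in a formula taken from
Ref.\cite{fma88}, they found $d_n=5.23$ m. Other estimates for homogeneous
nucleation give centimeters\cite{ikkl,cm96}.

Nucleation ends when the latent heat released by the first bubbles has warmed
the plasma, and this has been treated in three ways. In the first, nucleation
stops completely behind a front moving at the sound speed
$c_s$\cite{kk86,fma88,eikr,cm96}, or at an unknown lower speed\cite{is01}.
In the second, the heat is spread uniformly through space\cite{heck,mr}.
The third, and the closest to the present work, is that of Al Ajmi and
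Hindmarsh\cite{ah}. They calculate the partial suppression of nucleation
around one bubble, and approximate the many-bubble problem by adding
effective excluded volumes. None of these treatments bounds the error made
in passing from one bubble to many. Recent work on the heated regions has
addressed the slowing of the walls later in the transition\cite{bhusal}.

Lattice calculations have shown that the transition is a crossover for
physical quark masses and zero baryon density\cite{aoki}. It is first order
in pure SU($N$) gauge theory with $N\geq3$, which could describe a hidden
sector, and there the latent heat, the surface tension and the critical
bubble have been studied on the lattice\cite{bkp,giusti,rrs,rsw}. As in
Ref.\cite{kwj} we assume a first-order transition. Our results apply when
the supercooling is small and the walls move well below the sound speed.

The new feature of this work is that the many-bubble problem is treated with
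all overlaps of the heated regions and all correlations between sites. Let
$\beta$ be the growth rate of the nucleation probability. We show that
$\beta d_n/c_s$ depends on a single heating parameter $\kappa$, proportional
to the cube of the wall speed, and prove that for every $\kappa>0$
\beq
\label{main}
 \left(\frac{4\pi\kappa}{\kappa+2}\right)^{1/3}\;\leq\;
 \frac{\beta d_n}{c_s}\;\leq\;
 \left(\frac{8\pi\kappa}{\kappa+2}\right)^{1/3} .
\eeq
The first two treatments described above turn out to be the limits
$\kappa\to\infty$ and $\kappa\to0$, and the error of each is unbounded in the
opposite limit. For slow walls the formula of Ref.\cite{ah} gives at most
half of the true density of sites.

In Sec. II we obtain the critical radius and the heating produced by a
bubble. In Sec. III we derive the bounds, first for a homogeneous plasma and
then in the presence of primordial temperature fluctuations.

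\section{Critical radius and reheating during the QCDPT}

In this section we reduce the physical problem to one equation for the local
nucleation probability, Eq.(\ref{model}). The single-bubble results that we
need are known, and we derive them in order to show which quantities must be
small. We begin with an outline.

\subsection{Outline of the calculation}

\subsubsection{Input from QCD and basic equations}

The strong interaction enters through the critical temperature $T_c$, the
surface tension $\sigma$, the latent heat $L$, the wall speed $v$, and the
enthalpy density $w$ and sound speed $c_s$ of the plasma. We define
\beq
 \eta=1-T/T_c\;,\qquad \ell=L/w\;,
\eeq
and assume $\eta\ll\ell c_s^2$ and $v\ll c_s$. The plasma is taken to be a
perfect fluid with no conserved charge. A small temperature perturbation
$\theta=\delta T/T$ and the fluid velocity ${\bf v}_f$ then obey
\beq
\label{fluid}
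 \partial_t\theta+c_s^2\nabla\cdot{\bf v}_f=0\;,\qquad
 \partial_t{\bf v}_f+\nabla\theta=0\;.
\eeq

\subsubsection{Method for bounding the site separation}

Too few sites are obtained if one counts the heat from every bubble that
would have formed without reheating. This gives one bound. For the other we
use the wave equation to show that a point which is still cold must have had
cold surroundings on its past sound cone, where bubbles could form. This
turns the problem in four dimensions into a random walk along one world line.

\subsection{Surface tension, latent heat, and critical radius}

Near $T_c$ the pressure difference between the phases is $\Delta p=L\eta$.
A thin-walled bubble of radius $R\gg1/T_c$ has the free energy
$\Delta F=4\pi\sigma R^2-(4\pi/3)\Delta p\,R^3$. Its maximum gives the
critical radius and the action $S=\Delta F/T_c$,
\beq
\label{rc}
 R_c=\frac{2\sigma}{L\eta}=\sqrt{\frac{3ST_c}{4\pi\sigma}}\;,\qquad
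 S=\frac{16\pi\sigma^3}{3L^2T_c\eta^2}\;.
\eeq
The probability of nucleation per unit volume and time is $P=P_0e^{-S}$, with
$P_0\sim T_c^4$. In cosmology nucleation takes place at $S\sim10^2$. The
expansion gives $d\eta/dt=3c_s^2H$, with $H$ the Hubble rate, so that without
reheating $P\propto e^{\beta t}$, where
\beq
\label{beta}
 \beta=6c_s^2HS/\eta\;.
\eeq
A local heating $\theta$ raises the action by $U=2S\theta/\eta$.

\subsection{Temperature field of the growing bubbles}

A bubble of volume $V=(4\pi/3)v^3t^3$ expels energy at the rate $L\dot V$.
Seen from outside it adds a source $c_s^2\ell\dot V\delta^3({\bf x})$ to the
first of Eqs.(\ref{fluid}), so that
$(c_s^{-2}\partial_t^2-\nabla^2)\theta=\ell\ddot V\delta^3({\bf x})$.
With $y_+=\max(y,0)$, the retarded solution is
\beq
\label{theta}
 \theta=2\ell v^3\,(t-r/c_s)_+/r\;.
\eeq
This is the profile of a slow deflagration\cite{ks85,ah}. It raises the
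action by $\kappa(c_st/r-1)_+$, where
\beq
\label{kappa}
 \kappa=\frac{4S\ell v^3}{c_s\eta}=\frac{2\ell}{3}\frac{\beta}{H}
 \frac{v^3}{c_s^3}\;.
\eeq

The wall speed depends on friction and is poorly known. It is limited by the
inertia of the plasma, as in Rayleigh's theory of bubble growth (see also
Ref.\cite{kn}). The flow $v_f=\ell vR^2/r^2$ carries the kinetic energy
$\frac32w\ell^2v^2V$, which cannot exceed $\Delta p\,V$. To leading order in
$v/c_s$ this gives
\beq
\label{vmax}
 v^2\leq 2\eta/3\ell\;,
\eeq
which is consistent with $v\ll c_s$. Since $\beta/H$ is large,
Eq.(\ref{vmax}) allows both small and large values of $\kappa$.

We now add the fields of all bubbles, using the following approximations.
\vspace{2mm}

\hspace{5mm} i) The action is linear in $t$ and $\theta$, and $v$ is constant.
Nucleation is confined to a range of $\eta$ of relative width $1/S$, so the
corrections are of order $1/S$. Larger changes of $v$ occur in strongly heated
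fluid, but their effect cannot overtake the sound that has already stopped
nucleation there.
\vspace{2mm}

\hspace{5mm} ii) Bubbles act as point sources. The correction to
Eq.(\ref{theta}) is of relative order $v^2/c_s^2$. While nucleation lasts the
bubbles fill a fraction of space of order $v^3/c_s^3+\eta/(S\ell c_s^2)$.
\vspace{2mm}

\hspace{5mm} iii) Sound waves add linearly and are not damped. Wherever
nucleation is active their amplitude is $\theta\sim\eta/S\ll1$.
\vspace{2mm}

We measure time in units of $1/\beta$ and length in units of $c_s/\beta$, and
choose the origin of time so that $P=e^t$ without reheating. If bubbles have
formed at $({\bf x}_i,t_i)$, then
\beq
\label{model}
 P({\bf x},t)&=&e^{\,t-U({\bf x},t)}\;,\nonumber\\
 U({\bf x},t)&=&\sum_i\phi({\bf x}-{\bf x}_i,t-t_i)\;,\\
 \phi({\bf x},t)&=&\kappa\,(t-|{\bf x}|)_+/|{\bf x}|\;.\nonumber
\eeq
The error estimates in i)--iii) are orders of magnitude. The bounds and limits
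of the next section are exact consequences of Eq.(\ref{model}).

\section{Nucleation probability and bounds on the site separation}

Equation (\ref{model}) defines a nonlinear Hawkes process, which can be
constructed in the standard way\cite{bm}. Scatter trial points
$({\bf x},t,\zeta)$ with a Poisson distribution of unit density in the region
$0<\zeta<e^t$. A trial point becomes a bubble if $\zeta<P({\bf x},t)$. This
decision involves only the trial points inside the past sound cone of
$({\bf x},t)$. Their mean number is $8\pi e^t$, and their own past cones lie
inside the same cone. Every decision is therefore reached in finitely many
steps.

We write $\langle\cdots\rangle$ for the ensemble average, and $P(t)$ and
$U(t)$ for the values at ${\bf x}=0$. The final density of sites is
\beq
\label{Nn}
 N_n=d_n^{-3}=\langle J_\infty\rangle\;,\qquad
 J(t)=\int_{-\infty}^tP(t')\,dt'\;,
\eeq
with $J_\infty=J(\infty)$.

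\subsection{Homogeneous nucleation}

\subsubsection{Lower bound on the density of sites}

Since $\phi\geq0$, we can only increase $U$ by summing over all trial points.
The Poisson average of the resulting exponential gives
\beq
\label{poisson}
 \langle e^{-U(t)}\rangle\geq\exp\left[-e^t\!\int_0^\infty\!ds\,e^{-s}\!
 \int\!d^3x\,(1-e^{-\phi({\bf x},s)})\right].
\eeq
With $\rho=|{\bf x}|$, the integral over $s>\rho$ equals
$e^{-\rho}\kappa/(\kappa+\rho)$. The mean nucleation probability thus satisfies
\beq
\label{Plow}
 \langle P(t)\rangle\geq e^t\exp(-8\pi m\,e^t)\;,
\eeq
where
\beq
\label{m}
 m(\kappa)&=&\frac12\int_0^\infty d\rho\,\rho^2e^{-\rho}
 \frac{\kappa}{\kappa+\rho}\nonumber\\
 &=&\frac\kappa2\left[1-\kappa+\kappa^2e^\kappa E_1(\kappa)\right]
\eeq
and $E_1$ is the exponential integral. Note that $2m/\kappa$ is the mean of
the concave function $\rho/(\kappa+\rho)$ with the weight $\rho e^{-\rho}$,
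for which the mean of $\rho$ is 2. Jensen's inequality gives
$m\leq\kappa/(\kappa+2)$. Integrating Eq.(\ref{Plow}) over $t$, we obtain
\beq
\label{lower}
 8\pi N_n\;\geq\;1/m(\kappa)\;\geq\;1+2/\kappa\;.
\eeq

\subsubsection{Upper bound on the density of sites}

Let a bar denote the average over the sphere $|{\bf x}|=\rho$ at the time
$t-\rho$. This sphere lies on the past sound cone of $(0,t)$. The contribution
$\phi_i$ of a bubble at distance $\rho_i=|{\bf x}_i|$ has the average
\beq
\label{sphere1}
 \bar\phi_i=\frac{\kappa}{2\rho\rho_i}
 \int_{|\rho_i-\rho|}^{\rho_i+\rho}dr\,(t-\rho-t_i-r)_+\;.
\eeq
The interval has length at most $2\rho$, and on it $r\geq\rho_i-\rho$. Hence
$\bar\phi_i\leq\kappa(t-t_i-\rho_i)_+/\rho_i$, which is the contribution of
the same bubble to $U(t)$. Summing over bubbles gives $\bar U\leq U(t)$.
By Jensen's inequality,
\beq
\label{sphere}
 \bar P\;\geq\;e^{\,t-\rho-\bar U}\;\geq\;e^{-\rho}P(t)\;.
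\eeq
This holds for every configuration of bubbles, so no information about their
correlations is needed.

We now order the trial points by the time $\tau=t+|{\bf x}|$ at which their
sound would reach the origin. This change of variable has unit Jacobian. By
the triangle inequality, all points inside the past cone of a trial point
arrive before it does. Thus $P$ on the past cone of $(0,\tau)$ is determined
by the earlier arrivals. Given these, sound from new bubbles at distance
$\rho$ arrives at the rate $4\pi\rho^2\bar P\,d\rho$.

Let us mark each arriving bubble independently with probability
$e^{-\rho}P(\tau)/\bar P$, which is at most one by Eq.(\ref{sphere}). Given
the past, the mean number of marked bubbles in $d\rho\,d\tau$ is
\beq
\label{marked}
 4\pi\rho^2e^{-\rho}d\rho\;P(\tau)d\tau=4\pi\rho^2e^{-\rho}d\rho\;dJ\;.
\eeq
We apply the random time change theorem\cite{dvj}. It states that if a point
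process has the conditional rate $P(\tau)d\tau\,\mu(d\rho)$, with $\mu$ a
fixed finite measure, then the points $(J(\tau_i),\rho_i)$ form the part
$J<J_\infty$ of a Poisson process of density $dJ\,\mu(d\rho)$ on $J>0$. On the
clock $J$ the marked bubbles therefore arrive at the constant rate $8\pi$,
with independent distances of probability density $\rho^2e^{-\rho}/2$.

From Eq.(\ref{model}), $dP/dJ=1-dU/dt$, and $dU/dt$ is the sum of
$\kappa/\rho_i$ over the bubbles whose sound has arrived. Since $P\to0$ as
$J\to0$,
\beq
\label{PJ}
 P=J-\sum_i\frac{\kappa}{\rho_i}\,(J-J_i)_+\;,\qquad J_i=J(\tau_i)\;.
\eeq
If $J_\infty>J$, the right side is positive at $J$. It remains positive when
the unmarked bubbles are dropped, so that
\beq
\label{tail}
 {\rm Prob}(J_\infty>J)\leq{\rm Prob}(Z_1+\cdots+Z_k<1/\kappa)\;.
\eeq
Here $k$ is the number of Poisson points below $J$, and
$Z_i=(1-J_i/J)/\rho_i$. For given $k$, with the points taken in random order,
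the $J_i/J$ are independent and uniform on $(0,1)$. The $Z_i$ are then
independent, and their distribution does not depend on $J$. The Poisson weight
$e^{-8\pi J}(8\pi J)^k/k!$ integrates over $J$ to $1/8\pi$ for each $k$.
Integration of Eq.(\ref{tail}) therefore gives
\beq
\label{renewal}
 8\pi N_n&\leq&M(1/\kappa)\;,\nonumber\\
 M(x)&=&\sum_{k=0}^\infty{\rm Prob}(Z_1+\cdots+Z_k<x)\;.
\eeq

It remains to bound the renewal function $M$. The moments of $Z$ are
$\langle Z\rangle=1/4$ and $\langle Z^2\rangle=1/6$. Let
$\gamma_n(y)=\int_0^y\rho^{n-1}e^{-\rho}d\rho$. With $y=1/x$, the density
$f(x)$ of $Z$ and the probability $Q(x)$ that $Z>x$ are
\beq
 f=\gamma_4/2\;,\qquad Q=(\gamma_3-\gamma_4/y)/2\;.
\eeq
Since $f\leq3$, the $k$th term of $M$ is at most $(3x)^k/k!$, and
$M(x)\leq e^{3x}$.

For large $x$ we use the inequality $f\leq6Q$. It is equivalent to $W\geq0$,
where $W(y)=6y\gamma_3-(y+6)\gamma_4$. One finds
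\beq
 W'&=&6\gamma_3-\gamma_4-y^4e^{-y}\;,\nonumber\\
 W''&=&y^2e^{-y}(y-2)(y-3)\;.
\eeq
Thus $W'$ is smallest either at $y=0$, where it vanishes, or at $y=3$, where
it equals $6-105e^{-3}>0$. As $W(0)=0$, the inequality follows. With
$G(x)=\int_x^\infty Q$, two integrations of it give
$G(x)\leq6\int_x^\infty G$.

Let $g=\delta+f+f*f+\cdots$, where the star is a convolution, so that $M$ is
the integral of $g$. The sum $Q*g$ telescopes to 1. Integrating this identity
from 0 to $x$ and using $G(0)=1/4$ gives $M=4x+4\,G*g$. Also
$g-\delta=f*g\leq6\,Q*g=6$. Hence
\beq
 G*g\leq G(x)+6\int_0^xG\leq6\int_0^\infty\!G=3\langle Z^2\rangle=\frac12\;,
\eeq
and $M(x)\leq4x+2$. (Lorden's general bound\cite{lorden} would give $8/3$ in
place of 2.) Together with Eq.(\ref{lower}) we have shown that
\beq
\label{bounds}
 1+\frac2\kappa\leq\frac1{m(\kappa)}\leq8\pi N_n\leq
 \min\left(2+\frac4\kappa\,,\,e^{3/\kappa}\right).
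\eeq
This proves Eq.(\ref{main}). For large $\kappa$, Eq.(\ref{m}) gives
$m=1-3/\kappa+O(\kappa^{-2})$, and the two bounds agree through first order.
In ordinary units,
\beq
\label{large}
 d_n=(8\pi)^{1/3}\frac{c_s}{\beta}
 \left[1-\frac1\kappa+O(\kappa^{-2})\right].
\eeq

\subsubsection{Limit of weak heating}

For small $\kappa$ each point is heated by many bubbles. We use
$z=4\pi\kappa e^t$ as the time variable and note that
$\int d^3x\,\phi({\bf x},s)=4\pi\kappa s^3/6$. If fluctuations could be
ignored, $U$ would equal the solution of
\beq
\label{mf}
 u(z)&=&K[e^{-u}](z)\;,\nonumber\\
 K[F](z)&=&z\int_0^\infty ds\,\frac{s^3e^{-s}}{6}F(ze^{-s})\;,
\eeq
and $4\pi\kappa N_n$ would equal
\beq
\label{adef}
 a=\int_0^\infty e^{-u(z)}dz\;.
\eeq
This is the uniform heating of Refs.\cite{heck,mr}. Since
$K[z^p]=z^{p+1}/(p+1)^4$, iteration of Eq.(\ref{mf}) converges to a unique
nonnegative solution. It is convex in $\ln z$, being the fourfold integral of
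$ze^{-u}$ in that variable. We first bound $a$, and then show that the
fluctuations do disappear as $\kappa\to0$.

From $u\geq0$ we have $u\leq z$, and therefore $u\geq K[e^{-z}]$. The
derivative of $K[e^{-z}]$ is $\frac12\int_0^1e^{-zy}\ln^2y\,dy$, as one sees
by expanding in $z$. We compare it with $1/(1+z/8)$ through the difference
\beq
 B(z)=\int_0^1\!dy\,\frac{\ln^2y}{2}e^{-zy}
 -\int_0^\infty\!dy\,8e^{-8y}e^{-zy}\;,
\eeq
defined for $z>-8$. On $(0,1)$ the logarithm of the ratio of the two weights
has the derivative $8+2/(y\ln y)$, which vanishes twice. The difference of the
weights is negative near and beyond $y=1$, so it changes sign at most three
times. By Laguerre's rule\cite{ps}, a Laplace transform has no more real
zeros, counted with multiplicity, than its weight has changes of sign.

Now $B(0)=B'(0)=0$ and $B''(0)=1/27-1/32>0$, while $B\to-\infty$ as $z\to-8$.
All three zeros thus lie in $(-8,0]$, and $B>0$ for $z>0$. It follows that
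\beq
\label{ulow}
 e^{-u}\leq(1+z/8)^{-8}\leq1-z+9z^2/16\;.
\eeq
Inserting the last form in Eq.(\ref{mf}) gives $u\leq z-z^2/16+z^3/144$, so
that $e^{-u}\geq e^{-z}(1+z^2/16-z^3/144)$. Integrating this inequality and
the first one in Eq.(\ref{ulow}), we find
\beq
\label{a}
 13/12\;\leq\;a\;\leq\;8/7\;.
\eeq

For the fluctuations at fixed $z$ we follow the usual mean field
argument\cite{dfh}. The sum $U(t)$ differs from the integral of $\phi P$ over
the past cone by a martingale, whose variance is
$\int\phi^2\langle P\rangle\leq8\pi\kappa^2e^t=2\kappa z$. Let
$D(z)=\langle|U-u|\rangle$, which is independent of position and at most $2z$.
Since $|e^{-U}-e^{-u}|\leq|U-u|$, we have $D\leq\sqrt{2\kappa z}+K[D]$.
Iteration gives
\beq
\label{D}
 D(z)\leq\sqrt{2\kappa z}\;e^z\;.
\eeq
The part $z<z_1$ of the integral $4\pi\kappa J_\infty=\int e^{-U}dz$ therefore
converges to the same part of $a$, for any fixed $z_1$.

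Late times are controlled by the convexity of $U$ in $\ln z$. If
$U(z_1)-U(z_1/e)\geq2$, the part $z>z_1$ is at most $z_1e^{-U(z_1)}$. By
Eq.(\ref{ulow}) and the convexity of $u$, we can choose $z_1$ so that
$u(z_1)-u(z_1/e)>2$ and $z_1e^{-u(z_1)}$ is as small as we please. With
Eq.(\ref{D}) this shows that $4\pi\kappa J_\infty\to a$ in probability.

Finally, for $\kappa\leq1$ we have
$1-\langle e^{-\kappa Z}\rangle\geq\kappa/4-\kappa^2/12\geq\kappa/6$.
Equation (\ref{tail}) then gives
\beq
 {\rm Prob}(J_\infty>J)\leq\langle e^{1-\kappa\sum Z_i}\rangle
 \leq e^{1-4\pi\kappa J/3}\;.
\eeq
The tail of $4\pi\kappa J_\infty$ is thus bounded uniformly in $\kappa$, and
its mean also converges to $a$. In ordinary units, as $\kappa\to0$,
\beq
\label{small}
 d_n\simeq C\kappa^{1/3}\frac{c_s}{\beta}\;,\qquad 2.22<C<2.27\;,
\eeq
where $C=(4\pi/a)^{1/3}$.

\subsubsection{Comparison with earlier results}

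The sound-front formula $d_n=(8\pi)^{1/3}c_s/\beta$\cite{eikr} is too large by
at least the factor $(1+2/\kappa)^{1/3}$. Uniform heating gives
$8\pi N_n=2a/\kappa$, which violates Eq.(\ref{lower}) for all $\kappa>2/7$.
Its validity requires $\kappa\ll1$, a much stronger condition than $v\ll c_s$.

Al Ajmi and Hindmarsh find, in Eqs.(76) and (78) of Ref.\cite{ah},
\beq
\label{AH}
 N_n^{\rm AH}=\frac{\beta^3}{8\pi v^3}\left[1+\frac{h\ln h}{1-h}\right],
 \quad h=1-\frac{v^3}{v_{\rm eff}^3}\;.
\eeq
Their effective speed is defined by the same single-bubble integral that
appears in Eq.(\ref{poisson}). In our regime $v_{\rm eff}^3=mc_s^3\gg v^3$,
and Eq.(\ref{AH}) becomes $\beta^3/(16\pi mc_s^3)$. This is exactly half of
our lower bound, for every $\kappa$. The reason is that adding the excluded
volumes replaces the factor $e^{-X}$ in Eq.(\ref{Plow}), with $X=8\pi me^t$,
by $(1-X)_+$. The same replacement leads to the coefficient $(16\pi)^{1/3}$ in
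Ref.\cite{cm96}. Table I compares the results.

\begin{table}[h]
\caption{Values of $\beta d_n/c_s$ from the closed forms in the text. The
column for uniform heating uses $a=8/7$. The sound-front formula gives 2.93
for all $\kappa$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\kappa$ & Eq.(\ref{bounds}) & Uniform heating & Eq.(\ref{AH})\\
\hline
0.1 & 0.84--1.05 & 1.03 & 1.32\\
1   & 1.61--1.96 & 2.22 & 2.47\\
5   & 2.39--2.54 & 3.80 & 3.20\\
10  & 2.65--2.70 & 4.79 & 3.40\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Critical radius and site separation for the QCDPT}

We evaluate $S$ at the time when the right side of Eq.(\ref{Plow}) is largest,
\beq
\label{Sstar}
 8\pi m(\kappa)\,c_s^3P_0e^{-S}=\beta^4\;.
\eeq
Another choice within the period of nucleation changes the results by a
relative amount of order $1/S$. For given $v$,
Eqs.(\ref{rc},\ref{beta},\ref{kappa},\ref{Sstar}) fix all parameters.

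As an illustration we take $T_c=150$ MeV, $c_s^2=1/3$, $P_0=T_c^4$ and 51.25
relativistic degrees of freedom, with the SU(3) lattice values
$\sigma=0.0155\,T_c^3$\cite{bkp} and $L=1.175\,T_c^4$\cite{giusti}. Then
$1/H=9.0$ km, $\ell=0.052$ and $S\eta^2=4.5\times10^{-5}$. For
$\kappa\gtrsim1$ we find $S\simeq123$, $\eta\simeq6\times10^{-4}$,
$c_s/\beta\simeq1.3$ cm and $\kappa\simeq7\times10^4v^3$. Equation
(\ref{vmax}) allows $v\lesssim0.09$, or $\kappa\lesssim50$, and $\kappa=1$ is
reached at $v\simeq0.02$. The allowed speeds thus include the whole range in
which neither limiting formula applies.

For the fastest walls, which give the largest separation, we obtain
\beq
\label{numbers}
 R_c\simeq57\;{\rm fm}\;,\qquad d_n\simeq3.7\;{\rm cm}\;.
\eeq
For $v=10^{-3}$ we find $S\simeq114$, $R_c\simeq55$ fm and $d_n\simeq1.3$ mm.
These numbers neglect the damping of sound by neutrinos, which carry a tenth
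of the enthalpy and have a mean free path of centimeters\cite{is01}.

The scale in Eq.(\ref{numbers}) agrees with Refs.\cite{ikkl,cm96} and is far
below the 5.23 m of Ref.\cite{kwj}. That value was obtained from
$d_n=0.3\,\sigma^{3/2}t_c/(T_c^{1/2}L)$, with $t_c$ the age of the universe.
For $t_c=1/2H$ and $S\simeq123$, Eqs.(\ref{main},\ref{rc},\ref{beta}) limit
the coefficient in this formula to about 0.005. With the above $\sigma$, a
radius of 11 fm would correspond to $S\simeq4.5$, and reheating stops the
supercooling long before this is reached.

\subsection{Inhomogeneous nucleation}

Ignatius and Schwarz\cite{is01} pointed out that primordial temperature
fluctuations $\theta_0$ can exceed the range $\eta/S$ in which nucleation
occurs. These fluctuations are sound waves, so our method extends to them. The
exponent in Eq.(\ref{model}) becomes $t+\psi-U$, where $\psi=-2S\theta_0/\eta$
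is a smooth bounded solution of the free wave equation. Approximation i)
requires $|\psi|\ll S$. In ordinary units we define
\beq
 \epsilon_1=\frac{\sup|\partial_t\theta_0|}{3c_s^2H}\;,\qquad
 \epsilon_2=\frac{\sup|\nabla\theta_0|}{3c_sH}\;,
\eeq
so that $|\partial_t\psi|\leq\epsilon_1$ and $|\nabla\psi|\leq\epsilon_2$ in
scaled units. For a given $\psi$, Eq.(\ref{Nn}) now defines a local density of
sites.

The spherical mean of $\psi$, multiplied by $\rho$, solves the one-dimensional
wave equation and vanishes at $\rho=0$. Therefore
\beq
 \bar\psi=\frac1{2\rho}\int_{t-2\rho}^t\psi(0,t')\,dt'
 \geq\psi(0,t)-\epsilon_1\rho\;.
\eeq
With $b=1+\epsilon_1$, Eq.(\ref{sphere}) becomes $\bar P\geq e^{-b\rho}P(t)$,
and $dP/dJ\leq b-dU/dt$. After the change of variable $\rho\to\rho/b$ the
derivation of Eq.(\ref{renewal}) is the same, except that marked bubbles
arrive at the rate $8\pi/b^3$.

For the lower bound assume $\epsilon=\epsilon_1+\epsilon_2<1$, and let
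$Y=e^{t+\psi(0,t)}$. Inside the past cone the density of trial points at time
$t-s$ is at most $Ye^{-(1-\epsilon)s}$. Since $\phi$ is unchanged when
${\bf x}$ and $s$ are scaled together, Eq.(\ref{Plow}) is replaced by
$\langle P\rangle\geq Y\exp[-8\pi mY/(1-\epsilon)^4]$. Using
$Y\,dt\geq dY/b$, we obtain at every point
\beq
\label{inhom}
 \frac{(1-\epsilon)^4}{(1+\epsilon_1)\,m(\kappa)}\leq8\pi N_n\leq
 (1+\epsilon_1)^3M(1/\kappa)\;.
\eeq
The upper bound holds also for $\epsilon\geq1$.

The amplitude of $\psi$ does not appear in Eq.(\ref{inhom}). Fluctuations with
$|\psi|\gg1$ shift the time of nucleation from place to place, but they can
leave a region empty of sites only if $\epsilon$ is of order one or larger.
This is a necessary condition for the dominance of cold spots considered in
Ref.\cite{is01}.

\section{Conclusions}

We have treated bubble nucleation in a first-order QCDPT with each bubble
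suppressing later ones through the sound that it emits. For small supercooling
and slow walls the problem has one parameter, $\kappa$, and the site separation
obeys Eq.(\ref{main}). The geometric mean of the two bounds gives $d_n$ to
within 13\% for every $\kappa$. The sharper bounds of Eq.(\ref{bounds}) differ
by 2\% in $d_n$ at $\kappa=10$, and the two limits are given by
Eqs.(\ref{large}) and (\ref{small}). We have not found the exact function at
intermediate $\kappa$, and we have not treated walls moving near the sound
speed.

The bounds remove the need for an adjustable speed of heat propagation. They
show that for slow walls the formula of Ref.\cite{ah}, which is used there to
predict gravitational wave signals, overestimates the separation by at least a
factor $2^{1/3}$. With lattice values for $\sigma$ and $L$ and $T_c=150$ MeV,
homogeneous nucleation gives $R_c$ of 50--60 fm and $d_n$ below about 4 cm,
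whatever the friction on the wall. Separations of meters would require
impurities\cite{cm96} or primordial fluctuations with $\epsilon$ of order one
or larger.

\end{document}
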